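\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}_1}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Optimal normal approximation under multilevel dependence]{Optimal logarithmic rates of normal approximation for sums with multilevel local dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

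\begin{abstract}
Fischer's normal approximation theorem for sums of random vectors with multilevel local dependence involves an unspecified power of the logarithm of the system size. We determine this power exactly. In dimension $d$, and for stretched exponential moments of order $\gamma$, the optimal exponent is $2d+\max\{1,1/\gamma\}$. For linear functionals of random fields that are approximately of finite range, it is $\max\{1,1/\gamma\}$. In the Wasserstein distance third moments suffice, and exactly one logarithm is lost relative to the central limit scaling. Our bounds also track the size of the covariance, and they are attained up to constants unless the covariance is strongly degenerate. The proof combines a Stein expansion along the dyadic tree with an approximate integration by parts in distant summands.
\end{abstract}

\maketitle

\section{Introduction}

For sums of locally dependent variables with a single range of dependence, Stein's method \cite{Stein} yields the same rate of normal approximation as for independent ones. For scalar sums see Chen and Shao \cite{ChenShao} and Cai, Shao, and Zhang \cite{CSZ}. For bounded vectors and nonsmooth test functions, the logarithm in the bound of Rinott and Rotar \cite{RR} was removed by Fang \cite{Fang}. In the multivariate Wasserstein distance, Zhang and Xie \cite{ZX}, building on Rai\v{c} \cite{Raic}, obtained the optimal rate under third moments.

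These results do not apply to sums in which all ranges of dependence occur at once, from the microscopic scale up to the system size $L$. Such \emph{multilevel} sums were introduced by Fischer \cite{F}. Assuming only a finite range of dependence for the underlying field, he proved a bound of the expected order in $L$, up to a factor $(\log L)^{C(d,\gamma)}$. We know of no later improvement. For stationary sequences generated by independent innovations, Jirak \cite{Jirak} recently found a sharp summability condition under which no loss occurs; his proof relies on the product structure.

In the present work we identify the loss for multilevel sums. It has two sources. Each of the $\log L$ levels can contribute as much to the third cumulant as the lowest one, which costs a factor $\log L$. Furthermore, a summand that sees all of the variance can displace the sum on a rare event, which costs a factor $(\log L)^{1/\gamma}$ for nonsmooth test functions. We prove that these effects add rather than multiply, and that both occur.

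From \cite{F} we take the grouping of summands under their ancestors and the use of mollified oscillations. The Gaussian interpolation and the absorption argument go back to G\"otze \cite{Goetze}. Two further ingredients give the sharp rate. The first is an expansion whose remainder on each level is controlled by the true local variances. The second is an approximate integration by parts that stays valid after conditioning on a local event, and which makes the sum over the smoothing scales converge. It is related in spirit to the concentration inequality approach of \cite{ChenShao}. Our lower bounds perturb a Gaussian sum by nonlinear functions of local averages; the counterexamples in \cite[Section 3]{Jirak} use similar mechanisms.

\subsection{Multilevel sums in stochastic homogenization}
The motivating example is the approximation of the effective coefficient of a random elliptic operator by a periodic representative volume. It is shown in \cite{F2} that this quantity is a multilevel sum when the coefficient field has finite range of dependence. Our estimates may replace those of \cite{F} in that application. Our examples do not come from an elliptic equation, so we make no claim that the logarithms are needed there.

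\medskip
\noindent{\bf Notation.}
We fix $d,N\ge1$ and $\gamma\in(0,2]$. Constants $c,C>0$ depend only on these parameters, and in Theorem~\ref{T:field} also on $K$. We write $\|\xi\|_p=\E[|\xi|^p]^{1/p}$ and $\|\xi\|_{\exp^\gamma}=\sup_{p\ge1}p^{-1/\gamma}\|\xi\|_p$. Matrices carry the operator norm. The centered Gaussian density on $\R^N$ with covariance $\Lambda$ is $\cN_\Lambda$, and $g_t:=\cN_{t^2\Id}$. By $\osc_r\phi(x)$ we denote the oscillation of $\phi$ on the closed ball of radius $r$ about $x$, and by $\cW$ the $1$-Wasserstein distance. If $\Var X$ is invertible, we put $\hat X:=(\Var X)^{-1/2}(X-\E X)$.

\section{Main Results}

We work in the framework of \cite{F}. A random field $a$ on $\R^d$ is assumed to satisfy one of the following conditions.
\begin{itemize}
\item[(A)] The restrictions of $a$ to two sets at distance greater than $1$ are independent.
\item[(A')] The field $a$ is $L$-periodic, and (A) holds for the periodic distance.
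\end{itemize}

\begin{definition}[\cite{F}]
Let $\Phi_\Lambda$ be the class of smooth Lipschitz functions $\phi:\R^N\to\R$ such that $\cN_\Lambda*\osc_r\phi\le r$ on $\R^N$ for all $r>0$. We set
\[
\cD(Y,\cN_\Lambda):=\sup_{\phi\in\Phi_\Lambda}\Big(\E\phi(Y)-\int\phi\,\cN_\Lambda\,dx\Big).
\]
\end{definition}

We have $\cW\le2\cD$. Testing with $\phi(\Lambda^{1/2}\cdot)/|\Lambda^{1/2}|$ shows that
\begin{equation}\label{scale}
\cD(Y,\cN_\Lambda)\le|\Lambda^{1/2}|\,\cD(\Lambda^{-1/2}Y,\cN_{\Id}),
\end{equation}
with equality if $\Lambda$ is a multiple of $\Id$. The same holds for $\cW$. Our rates are
\begin{align*}
\mathcal E(\ell,\rho)&:=\sqrt\rho\;\ell^{-d/2}\,(\rho+\log\ell),\\
\mathcal E_\gamma(\ell,\rho)&:=\sqrt\rho\;\ell^{-d/2}\,\big(\rho+\log\ell+\log(2+\rho)(\log\ell)^{1/\gamma}\big).
\end{align*}
Here $\ell^d$ will be the number of dependency cells, and $\rho$ will measure the degeneracy of the covariance.

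Our first result has the hypotheses of \cite[Theorem 2]{F}.

\begin{theorem}\label{T:field}
Let $a$ satisfy (A), and let $L\ge2$ and $K\in\mathbb N$. Let $v$ and $v_r$, $1\le r\le L$, be $\R^N$-valued random fields such that $v_r|_U$ is a function of $a|_{U+B_r}$ for each measurable $U$. Suppose that the average of $|v|$ over any unit ball has $\exp^\gamma$-norm at most $1$, and that
\[
\Big\|\int(v-v_r)\psi\,dx\Big\|_{\exp^\gamma}\le r^{-d}\int\sup_{B_r(x)}\sum_{k=0}^Kr^k|\nabla^k\psi|\,dx\qquad\text{for all }\psi\in W^{K,\infty}.
\]
Let $|\nabla^k\xi|\le L^{-k}(1+|x|/L)^{-d-1-k}$ for $0\le k\le K$, and let $X:=L^{-d}\int\xi v\,dx$ have invertible covariance $\Lambda$. Then, with $\rho:=L^{-d}|\Lambda^{-1}|$,
\[
\cD(\hat X,\cN_{\Id})\le C\mathcal E_\gamma(L,\rho),\qquad \cW(\hat X,\cN_{\Id})\le C\mathcal E(L,\rho).
\]
In particular,
\[
\cD(X-\E X,\cN_\Lambda)\le C(\log L)^{\max\{1,1/\gamma\}}|\Lambda^{1/2}||\Lambda^{-1/2}|^3L^{-2d},
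\]
and the exponent $\max\{1,1/\gamma\}$ cannot be lowered.
\end{theorem}

In the next definition, the setting of \cite{F} corresponds to $R=K\log L$.

\begin{definition}
Let $L\ge2$ and $R\ge1$, and let $a$ satisfy (A) or (A'). An $\R^N$-valued random variable $X$ is a \emph{multilevel sum with range factor $R$} if
\[
X=\sum_{0\le m\le1+\log_2L}\ \sum_{y\in2^m\Z^d\cap[0,L)^d}X_y^m,
\]
where $X_y^m$ is a function of the restriction of $a$ to $y+R[-2^m,2^m]^d$. We put $\ell:=\max\{2,L/R\}$.
\end{definition}

\begin{theorem}\label{T:main}
Let $X$ be a multilevel sum with invertible covariance $\Lambda$. Let $B>0$ and $\rho:=B^2\ell^{-d}|\Lambda^{-1}|$.
\begin{itemize}
\item[a)] If $\|X_y^m\|_{\exp^\gamma}\le BL^{-d}$ for all $m,y$, then $\cD(\hat X,\cN_{\Id})\le C\mathcal E_\gamma(\ell,\rho)$.
\item[b)] If $\|X_y^m\|_3\le BL^{-d}$ for all $m,y$, then $\cW(\hat X,\cN_{\Id})\le C\mathcal E(\ell,\rho)$.
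\end{itemize}
In both cases $\rho\ge c$.
\end{theorem}

This sharpens both estimates of \cite[Theorem 4]{F}, where each of the two terms below carries a factor $(\log L)^{C(d,\gamma)}$.

\begin{corollary}\label{C:F}
Let $X$ be a multilevel sum with $R=K\log L$ and $\|X_y^m\|_{\exp^\gamma}\le BL^{-d}$, where $K\ge2$ and $B\ge1$. For any positive definite $\Lambda\ge\Var X$ with $|\Lambda-\Var X|\le L^{-d}$,
\begin{align*}
\cD(X-\E X,\cN_\Lambda)\le{}&CK^{2d}B^3(\log L)^{2d+\max\{1,1/\gamma\}}|\Lambda^{1/2}||\Lambda^{-1/2}|^3L^{-2d}\\
&+C|\Lambda-\Var X|^{1/2}.
\end{align*}
The exponent $2d+\max\{1,1/\gamma\}$ cannot be lowered, even for $\Lambda=\Var X$.
\end{corollary}

The optimality assertions come from the examples behind our last theorem.

\begin{theorem}\label{T:lower}
Let $R\ge1$, $B>0$, $\ell=L/R\ge C$, and $C\le\rho\le\ell^{d/4}$. Under either (A) or (A') there are multilevel sums $X_1,X_2$ satisfying the hypothesis of Theorem~\ref{T:main}a, with covariance $\rho^{-1}B^2\ell^{-d}\Id$, such that
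\begin{align*}
\cW(\hat X_1,\cN_{\Id})&\ge c\sqrt\rho\;\ell^{-d/2}\log\ell,\\
\cD(\hat X_2,\cN_{\Id})&\ge c\sqrt\rho\;\ell^{-d/2}\log(2+\rho)(\log\ell)^{1/\gamma}.
\end{align*}
\end{theorem}

Thus, for $C\le\rho\le\log\ell$, both parts of Theorem~\ref{T:main} are optimal up to a constant, simultaneously in $L$, $R$, $B$, and $\rho$. Two questions remain open. For $\rho\gg\log\ell$ we do not know the optimal dependence on $\rho$; Janson's theorem \cite{Janson} for a single level of bounded summands suggests that it can be improved. Also, we do not claim that \eqref{scale} is efficient for ill-conditioned $\Lambda$.

\section{Normal Approximation with an Abstract Dyadic Dependency Structure}

Let $M\ge0$ be an integer and $n:=2^{Md}$. For $0\le m\le M$, let $\cQ_m$ be the set of dyadic cubes of side $2^m$ in the torus $\R^d/2^M\Z^d$, and let $\cQ:=\bigcup_m\cQ_m$. A cube $Q\in\cQ_m$ has level $m(Q)=m$ and volume $|Q|=2^{md}$. The \emph{index distance} of two cubes in $\cQ_m$ is $2^{-m}$ times the maximum-norm distance of their centers. Let $\mathsf N_r(Q)$ be the set of cubes of the same level within index distance $r$ of $Q$. Two cubes $P,Q$ with $m(P)\le m(Q)$ \emph{interact} if $P$ is contained in a member of $\mathsf N_1(Q)$.

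A \emph{dyadic family} is a family $(X_Q)_{Q\in\cQ}$ of centered $\R^N$-valued random variables with the following property: two subfamilies are independent whenever no cube of the first interacts with a cube of the second. We write $S_Q:=\sum_{P\subset Q}X_P$ and $S:=\sum_{Q\in\cQ}X_Q$.

\begin{theorem}\label{T:dyadic}
Let $(X_Q)$ be a dyadic family with $\Var S=\sigma^2\Id$, $\sigma>0$, and let $\rho:=n/\sigma^2$.
\begin{itemize}
\item[(E)] If $\|X_Q\|_{\exp^\gamma}\le1$ for all $Q$, then
\[
\cD(S,g_\sigma)\le C\big(\rho+M+1+\log(2+\rho)(M+1)^{1/\gamma}\big).
\]
\item[(T)] If $\|X_Q\|_3\le1$ for all $Q$, then $\cW(S,g_\sigma)\le C(\rho+M+1)$.
\end{itemize}
\end{theorem}

We treat the two cases together. In case (E), $\xi\preceq w$ means that $\|\xi\|_p\le Cp^Cw$ for all $p\ge1$. In case (T) we use this symbol only for expressions that are linear or quadratic in the $X_Q$. It then means $\|\xi\|_3\le Cw$ or $\|\xi\|_{3/2}\le Cw$, respectively.

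A random variable is \emph{local at $Q$} if it is a function of those $X_P$ for which $P$ lies in a member of $\mathsf N_2(Q)$. It is then local at every ancestor of $Q$. If two subsets of $\cQ_m$ have index distance at least $6$, the variables local at cubes of the first are jointly independent of those local at cubes of the second. After splitting $\cQ_m$ into at most $8^d$ residue classes, we may therefore apply the inequalities of Appendix~\ref{A:ineq} to any family $(\xi_Q)_{Q\in\cQ_m}$ with $\xi_Q$ local at $Q$. Using \eqref{MZ} with $r=2$ on each level gives, for every $I\subset\cQ$,
\begin{equation}\label{basic}
\sum_{P\in I,\,P\subset Q}X_P\preceq|Q|^{1/2},\qquad
\sum_{P\in I,\,P\subset Q,\,m(P)>k}X_P\preceq(2^{-kd}|Q|)^{1/2}.
\end{equation}
In particular $\sigma^2\le Cn$, so that $\rho\ge c$.

Put $\eps_0:=\rho+M+1+(M+1)^{1/\gamma}$ in case (E), and $\eps_0:=\rho+M+1$ in case (T). Constants $\eta$ (small) and $C_1,C_2$ (large) will be fixed, in this order, in Appendix~\ref{A:aux}. Let $\eps:=C_1\eps_0$. For $\phi\in\Phi_{\sigma^2\Id}$, averaging the inequality $\osc_r\phi(x)\le\osc_{r+\sigma}\phi(y)$ over $|y-x|\le\sigma$ gives
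\begin{equation}\label{suposc}
\sup_x\osc_r\phi(x)\le C(r+\sigma).
\end{equation}
Hence both distances in the theorem are at most $C\sigma$, and we may assume that
\[
\sigma\ge C_2\eps_0 .
\]
Let $m_1$ be the largest level with $2^{m_1d}\le\eta\sigma^2$. Let $\cQ':=\bigcup_{m\le m_1}\cQ_m$ and $S':=\sum_{Q\in\cQ'}X_Q$. By \eqref{basic},
\begin{equation}\label{top}
S-S'\preceq\sqrt\rho,\qquad|\Var S'-\sigma^2\Id|\le C\sigma\sqrt\rho.
\end{equation}

We now state three auxiliary results, which are proved in Appendix~\ref{A:aux}. The first bounds the local variances by the total variance and a boundary term.

\begin{lemma}\label{L:var}
Let $\mathsf w_m:=\sigma^2+2^{-m/6}n$. There are numbers $w_Q$ with $|Q|^{5/6}\le w_Q\le C|Q|$ and $\sum_{Q\in\cQ_m}w_Q\le C\mathsf w_m$ such that $S_P\preceq w_Q^{1/2}$ for all $P\in\mathsf N_2(Q)$.
\end{lemma}

From now on, $\sum_Q$ runs over $\cQ'$. For a family $(\xi_Q)$ we write $\xi_{<Q}:=\sum_{P\subsetneq Q}\xi_P$. Define
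\[
V_Q:=\sum_{P\in\mathsf N_1(Q)}X_P,\qquad Z_Q:=\sum_{P\in\mathsf N_1(Q)}S_P,\qquad A_Q:=\sum_{P\in\cQ',\,P\supsetneq Q}V_P.
\]
Then $A_Q+Z_Q$ is the sum of all $X_P$, $P\in\cQ'$, for which $P$ interacts with $Q$. Every child of $Q$ has $A$-value $A_Q+V_Q$. Telescoping along the ancestors therefore gives, for any function $f$,
\begin{equation}\label{tele}
\sum_Q\xi_Q\big[f(x)-f(x-A_Q)\big]=\sum_Q\xi_{<Q}\big[f(x-A_Q)-f(x-A_Q-V_Q)\big].
\end{equation}
For $J\subset\cQ'$ let $X^J_Q:=1_J(Q)X_Q$ and
\[
S^J:=\sum_QX_Q^J,\qquad D_Q^J:=X_{<Q}^J\otimes V_Q+X_Q^J\otimes Z_Q,\qquad T^J:=\sum_QD_Q^J.
\]
We omit the superscript in $D$ and $T$ if $J=\cQ'$.

\begin{lemma}\label{L:exp}
{\rm a)} Let $W\in\R$ and $\Theta\in\R^N$ be functions of variables $X_P$ whose cubes interact with no cube of $J$, and put $x:=S'+\Theta$. For $F\in C^2(\R^N)$ such that all terms are integrable,
\begin{equation}\label{exp}
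\E[WS^JF(x)]=\E[WT^J\nabla F(x)]-\sum_Q\int_0^1\E[W\mathcal R_Q(\theta)]\,d\theta,
\end{equation}
where
\begin{align*}
\mathcal R_Q(\theta):={}&\big(D^J_{<Q}+(1-\theta)X^J_{<Q}\otimes V_Q\big)\nabla^2F(x-A_Q-\theta V_Q)V_Q\\
&+(1-\theta)(X_Q^J\otimes Z_Q)\nabla^2F(x-A_Q-\theta Z_Q)Z_Q .
\end{align*}
{\rm b)} We have $\E T^J=\Cov[S^J,S']$ and
\[
D_Q^J\preceq|Q|^{1/2},\qquad D^J_{<Q}-\E D^J_{<Q}\preceq|Q|^{2/3},\qquad T^J-\E T^J\preceq n^{2/3}.
\]
Moreover, $D_Q\preceq w_Q^{1/2}$ and $D_{<Q}\preceq w_Q$.
\end{lemma}

To state the third result, let $\cH:=\{h\ge0:g_\sigma*h\le1\}$ in case (E), and $\cH:=\{h:0\le h\le1\}$ in case (T). Both classes are stable under convolution with probability densities. Let $k_t(x):=t^{-N}(1+|x|/t)^{-N-1}$. For $0<t\le2\sigma$, $j\le3$, and $h\in\cH$ we have
\begin{equation}\label{kernel}
\begin{gathered}
|\nabla^jg_t|\le Ct^{-j}k_t,\qquad k_t(x+z)\le(1+|z|/t)^{N+1}k_t(x),\\
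k_t\le Cg_t*k_t,\qquad k_t*h\le C(\sigma/t)^N.
\end{gathered}
\end{equation}
The third bound follows from the second. The last follows from $k_t\le C(\sigma/t)^Nk_\sigma$ and $k_\sigma\le Ck_\sigma*g_\sigma$. We call $F$ \emph{$t$-regular} if, for some $h\in\cH$, we have $|\nabla^jF|\le t^{-j}k_t*h$ for $j=0,1,2$.

\begin{proposition}\label{P:smooth}
Let $W\in L^1$ and $\Theta$ be local at a cube $Q_1\in\cQ_{m_1}$. Let $\eps\le t\le2\sigma$ and $\omega(t):=\eps_0/t+(t/\sigma)^{1/2}$. Then, for all $h\in\cH$ and all $t$-regular $F$,
\begin{align}
\E\big[|W|\,(k_t*h)(S'+\Theta)\big]&\le C\,\E|W|,\label{anti}\\
t\,\big|\E[W\nabla F(S'+\Theta)]\big|&\le C\omega(t)\,\E|W|.\label{gain}
\end{align}
\end{proposition}

The point of \eqref{gain} is that $\int_\eps^{2\sigma}\omega(t)\,dt/t\le C$. Without the factor $\omega(t)$, we would lose a further logarithm.

\begin{proof}[Proof of Theorem~\ref{T:dyadic}]
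Let $\phi\in\Phi_{\sigma^2\Id}$ in case (E), and let $\phi$ be smooth and $1$-Lipschitz in case (T). In both cases $|\nabla\phi|\in\cH$; in case (E) this follows by letting $r\to0$. Let $G$ have density $g_\sigma$ and be independent of everything else.

\smallskip\noindent{\bf Step 1: The Stein operator.}
Let $\eps\le t\le2\sigma$, and suppose that $F$ and all $t\partial_iF$ are $t$-regular. We claim that
\begin{equation}\label{stein}
\big|\E[S'F(S')]-\sigma^2\E\nabla F(S')\big|\le C\sigma^2(\rho+M+1)\,t^{-2}\omega(t).
\end{equation}
Apply \eqref{exp} with $J=\cQ'$, $W=1$, and $\Theta=0$. In the leading term write $T=\Var S'+\sum_Q\xi_Q$ with $\xi_Q:=D_Q-\E D_Q$.

Define $\tilde V_Q,\tilde Z_Q,\tilde A_Q$ like $V_Q,Z_Q,A_Q$, but with $\mathsf N_2$ in place of $\mathsf N_1$. The centered variable $\xi_Q$ is independent of $S'-\tilde A_Q-\tilde Z_Q$. The analogue of \eqref{tele} thus yields
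\begin{align*}
\sum_Q\E[\xi_Q\nabla F(S')]=\sum_Q\int_0^1\E\big[&\xi_{<Q}\nabla^2F(S'-\tilde A_Q-\theta\tilde V_Q)\tilde V_Q\\
&+\xi_Q\nabla^2F(S'-\tilde A_Q-\theta\tilde Z_Q)\tilde Z_Q\big]\,d\theta.
\end{align*}
For fixed $Q$ and $\theta$, each component of this integrand and of $\E\mathcal R_Q(\theta)$ is a sum of at most $C$ terms $\E[W\partial_i\partial_jF(S'+\Theta)]$. Here $W$ and $\Theta$ are local at the ancestor of $Q$ of level $m_1$. By H\"older's inequality and Lemmas~\ref{L:var} and~\ref{L:exp}b, $\E|W|\le Cw_Q$. By \eqref{gain}, applied to $t\partial_jF$, these terms contribute at most
\[
Ct^{-2}\omega(t)\sum_Qw_Q\le Ct^{-2}\omega(t)\big(\sigma^2(M+1)+n\big).
\]
Finally, \eqref{top} and \eqref{gain} give $|(\Var S'-\sigma^2\Id)\E\nabla F(S')|\le C\sigma\sqrt\rho\,t^{-1}\omega(t)$. Since $t\le2\sigma$, this proves \eqref{stein}.

\smallskip\noindent{\bf Step 2: Interpolation.}
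Let $\phi_\eps:=g_\eps*\phi$ and $\Psi(s):=\E\phi_\eps(\sqrt{1-s}\,S'+\sqrt s\,G)$. Put $t^2:=\eps^2+s\sigma^2$ and $F_i(x):=(g_t*\partial_i\phi)(\sqrt{1-s}\,x)$. Gaussian integration by parts gives
\[
-2\sqrt{1-s}\,\Psi'(s)=\sum_{i=1}^N\E\big[S_i'F_i(S')-\sigma^2\partial_iF_i(S')\big].
\]
By \eqref{kernel}, the functions $cF_i$ and $ct\partial_jF_i$ are $t$-regular. For $s\le1/2$, take $h=c|\nabla\phi|(\sqrt{1-s}\,\cdot)$. For $s\ge1/2$ we have $t\ge\sigma/2$, and $h=1$ will do. As $\sigma^2ds=2t\,dt$, integrating \eqref{stein} yields
\begin{equation}\label{smoothed}
\begin{aligned}
|\E\phi_\eps(S')-\E\phi_\eps(G)|&\le C(\rho+M+1)\Big(1+\int_\eps^{2\sigma}\omega(t)\frac{dt}t\Big)\\
&\le C(\rho+M+1).
\end{aligned}
\end{equation}
In case (T) this finishes the proof, since $|\phi_\eps-\phi|\le C\eps$ and $\E|S-S'|\le C\sqrt\rho$.

\smallskip\noindent{\bf Step 3: Conclusion in case (E).}
We have $\osc_r\phi\le Ck_\eps*\osc_{r+\eps}\phi$ and $(r+\eps)^{-1}\osc_{r+\eps}\phi\in\cH$. Hence \eqref{anti} gives
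\begin{equation}\label{oscS}
\E\osc_r\phi(S')\le C(r+\eps)\qquad\text{for all }r>0.
\end{equation}
Since $|\phi_\eps-\phi|\le\int\osc_{\eps|z|}\phi\;g_1(z)\,dz$, replacing $\phi_\eps$ by $\phi$ in \eqref{smoothed} costs at most $C\eps$.

Next let $p:=1+\log\sigma\le C(M+1)$ and $r:=e\|S-S'\|_p$. Then $\mathbb P[|S-S'|>r]\le1/\sigma$. We use \eqref{suposc} on this event and \eqref{oscS} on its complement, and obtain $\E|\phi(S)-\phi(S')|\le C(r+\eps)$.

It remains to bound $r$. There are at most $C\log(2+\rho)$ levels $m>m_1$, and level $m$ has $n_m:=2^{-md}n\le C\rho$ cubes. If $\gamma\le1$, then \eqref{SW} gives
\[
r\le C\sum_{m>m_1}(n_m+p^{1/\gamma})\le C\big(\rho+\log(2+\rho)p^{1/\gamma}\big).
\]
If $\gamma>1$, we use $|X_Q|\le\theta_m+\theta_m^{1-\gamma}|X_Q|^\gamma$ with $\theta_m:=(\rho/n_m)^{1/2}\ge c$. Applying \eqref{SW} with $\alpha=1$ to $|X_Q|^\gamma$ gives
\[
r\le C\sum_{m>m_1}\big(\theta_mn_m+\theta_m^{1-\gamma}(n_m+p)\big)\le C(\rho+p).\qedhere
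\]
\end{proof}

\section{Normal Approximation for Multilevel Sums and Random Fields}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Subtracting expectations, we may assume that the $X_y^m$ are centered. Let $M\ge0$ be maximal with $L2^{-M}\ge8R$, and let $M=0$ if $L<8R$. Put $\kappa:=L2^{-M}$. Then $2^M$ is comparable to $\ell$, and $2\le\kappa\le CL/\ell$.

For $m<M$, assign $X_y^m$ to the cube of level $m$ that contains $y/\kappa$. Assign all variables with $m\ge M$ to the cube of level $M$. Let $X_Q^\circ$ be the sum of the variables assigned to $Q$. It has at most $C\kappa^d$ terms, so its norm is at most $CB\ell^{-d}$.

If $P$ and $Q$ do not interact and $m(P)\le m(Q)=m$, then $m<M$, and $\kappa P$ and $\kappa Q$ have $L$-periodic maximum-norm distance at least $8R2^m$. The regions on which $X_P^\circ$ and $X_Q^\circ$ depend thus have periodic distance, and a fortiori Euclidean distance, greater than $1$. So $(X_Q^\circ)$ is a dyadic family.

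The matrix $|\Lambda^{-1/2}|^{-1}\Lambda^{-1/2}$ has norm one. Therefore Theorem~\ref{T:dyadic} applies to
\[
X_Q:=cB^{-1}\ell^d\,|\Lambda^{-1/2}|^{-1}\Lambda^{-1/2}X_Q^\circ .
\]
For this family $S=\sigma\hat X$ with $\sigma=c\rho^{-1/2}\ell^{d/2}$, and $n/\sigma^2$ is comparable to $\rho$. Dividing by $\sigma$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:F}]
Since $\rho\ge c$, we have
\begin{equation}\label{crude}
\mathcal E_\gamma(\ell,\rho)\le C\rho^{3/2}\ell^{-d/2}(\log\ell)^{\max\{1,1/\gamma\}}.
\end{equation}
For $\Lambda=\Var X$ the estimate now follows from Theorem~\ref{T:main}a and \eqref{scale}. Its optimality follows from Theorem~\ref{T:lower} with $\rho$ fixed.

In the general case we add a Gaussian, as in \cite{F}. Assume $\E X=0$, and let $\tau^2:=|\Lambda-\Var X|\le B^2\ell^{-d}$. Add to each $X_Q^\circ$ of level $0$ an independent Gaussian with covariance $n^{-1}(\Lambda-\Var X)$, and call the sum of these Gaussians $G'$. The preceding proof bounds $\Delta:=\cD(X+G',\cN_\Lambda)$ by the first term in the corollary.

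Let $\phi\in\Phi_\Lambda$ and $h:=g_r*\osc_{2r}\phi$. Then $\osc_r\phi\le Ch$ and $\int h\cN_\Lambda\le2r$. Moreover $ch\in\Phi_\Lambda$, because $\osc_sh\le g_r*\osc_{s+2r}\phi$ for $s\ge r$, and $\osc_sh\le C(s/r)\,k_r*\osc_{2r}\phi$ for $s\le r$. Hence $\E\osc_r\phi(X+G')\le C(r+\Delta)$ for all $r>0$. Since $G'$ is independent of $X$ and $\mathbb P[|G'|\le C\tau]\ge1/2$, we deduce
\[
\E\osc_r\phi(X)\le2\,\E\osc_{r+C\tau}\phi(X+G')\le C(r+\tau+\Delta).
\]
Conditioning on $G'$ and taking $r=|G'|$ gives $\E|\phi(X+G')-\phi(X)|\le C(\tau+\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:field}]
Let $L'$ be the largest power of two not exceeding $L$. For $2^m\le L'$, take a smooth partition of unity $(\chi_y^m)_{y\in2^m\Z^d}$, with $\chi_y^m$ supported in $y+[-2^m,2^m]^d$ and $|\nabla^k\chi_y^m|\le C2^{-mk}$ for $k\le K$. As in \cite{F}, we write $L^dX$ as the sum of the pieces
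\[
\int v_1\xi\chi_y^0\,dx,\qquad\int(v_{2^m}-v_{2^{m-1}})\xi\chi_y^m\,dx\quad(m\ge1),
\]
and of the remainder $\int(v-v_{L'})\xi\,dx$. By hypothesis, the piece $(m,y)$ has $\exp^\gamma$-norm at most $C(1+|y|/L)^{-d-1}$, and it depends only on $a$ in $y+2[-2^m,2^m]^d$. The remainder has norm at most $C$.

On each level, add up the pieces whose indices $y$ agree modulo $L'\Z^d$. The resulting variables have norm at most $C$. The proof of Theorem~\ref{T:main} only used periodic distances, so it applies to them with system size $L'$ and $R=2$. The remainder is placed in the top cube, which interacts with every cube. This gives the first two bounds. The third follows from \eqref{scale} and \eqref{crude}, and its optimality is shown in Step~4 of the next section.
\end{proof}

\section{Proof of the Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
Let $n=2^{Md}$ be large and $n^{2/3}\le\sigma^2\le n/2$. Let $\zeta_x$, $x\in\{0,\dots,2^M-1\}^d$, be independent standard Gaussians. We construct centered variables $X_Q$ with $\|X_Q\|_{\exp^\gamma}\le C$ and $\Var S=\sigma^2$, each depending only on $(\zeta_x)_{x\in Q}$. Variables that are not specified are zero.

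It suffices to treat $N=1$. Our test functions depend only on the first coordinate, and the other coordinates may be filled with independent Gaussians on level $0$.

\smallskip\noindent{\bf Step 1: Accumulation over the levels.}
On level $0$ take the variables $\delta\zeta_x$. Call their sum $G$, and let $s^2:=\Var G=\delta^2n$. For $m(Q)\ge3M/4$ put
\[
X_Q:=\cos\Big(|Q|^{-1/2}\sum_{x\in Q}\zeta_x\Big)-e^{-1/2},
\]
and call the sum of these variables $Y$. By \eqref{basic}, $\E Y^2\le Cn^{1/4}$. As $Y$ is even and $G$ is odd in $\zeta$, we have $\Var S=s^2+\E Y^2$. This equals $\sigma^2$ for some $\delta\le1$, and then $\E Y^2\le s$.

For jointly standard Gaussians $U,U'$ with correlation $\theta$,
\[
\Cov[\cos U,\cos U']=e^{-1}(\cosh\theta-1)\ge\theta^2/(2e).
\]
Hence $\E[X_Q\cos(G/s)]\ge|Q|/(2en)$, and each level contributes at least $1/(2e)$ to $\E[Y\cos(G/s)]$. The $1$-Lipschitz function $\phi(x)=s\sin(x/s)$ has mean zero under every centered Gaussian. By Taylor's formula,
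\[
\cW(S,g_\sigma)\ge\E\phi(G+Y)\ge\E[Y\cos(G/s)]-\frac{\E Y^2}{2s}\ge\frac M{8e}-1.
\]

\smallskip\noindent{\bf Step 2: A rare displacement.}
Let $Q_0$ be a dyadic cube of minimal volume subject to $|Q_0|\ge2\sigma^2$. It is contained in $k\ge c\log(2+n/\sigma^2)$ dyadic cubes, itself included. On level $0$ take the variables $\delta\zeta_x$ for $x\in Q_0$. Call their sum $G$, and let its variance be $s^2\in[\sigma^2,2\sigma^2]$, so that $\delta\le1$. With $u:=k(\log n)^{1/\gamma}$, put
\[
X_Q:=-k^{-1}G\,1_{|G|\le u}\qquad\text{for }Q\supset Q_0 .
\]
We have $\mathbb P[|G|\le u]\le u/\sigma\le n^{-1/4}$, and therefore
\[
\|X_Q\|_p\le(\log n)^{1/\gamma}n^{-1/(4p)}\le Cp^{1/\gamma}.
\]
The sum $S=G1_{|G|>u}$ has variance between $s^2-u^2$ and $s^2$. By continuity we can choose $s$ such that $\Var S=\sigma^2$. Also, $\mathbb P[S=0]\ge cu/\sigma$.

Let $\phi\ge0$ be a smooth unimodal bump with maximum $\phi(0)=\sigma/2$. Then $\int\osc_r\phi\,dx\le2r\int|\phi'|\,dx=2r\sigma$, which implies $\phi\in\Phi_{\sigma^2}$. Shrinking its support to a point gives
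\[
\cD(S,g_\sigma)\ge\tfrac\sigma2\,\mathbb P[S=0]\ge c\log(2+n/\sigma^2)(\log n)^{1/\gamma}.
\]

\smallskip\noindent{\bf Step 3: Realization as multilevel sums.}
Let $r$ be the power of two in $(R/2,R]$, and let $M$ be maximal with $r2^M\le L$. Let $a$ equal $\zeta_x$ on $rx+[0,1/d)^d$ and vanish elsewhere. This field satisfies (A), and its $L$-periodic extension satisfies (A').

For $Q\in\cQ_m$, the cube $rQ$ contains $r^d$ points $y\in2^m\Z^d$. For each of them $rQ\subset y+R[-2^m,2^m]^d$, and we set $X_y^m:=cBL^{-d}X_Q$. This is an admissible multilevel sum, and $X=cB(r/L)^dS$. It has the prescribed covariance for a value of $\sigma^2$ comparable to $n/\rho$. By the assumptions on $\rho$ and $\ell$, this value lies in $[n^{2/3},n/2]$. Dividing the bounds of Steps 1 and 2 by $\sigma$ proves the theorem.

\smallskip\noindent{\bf Step 4: Optimality in Theorem~\ref{T:field}.}
Take $r=1$ in the definition of $a$, and let $L=2^M$ and $\sigma^2=n/2$. Put $v:=c\sum_{Q\in\cQ}|Q|^{-1}1_QX_Q$, and let $v_r$ be the partial sum over cubes of diameter less than $r$. Then $\|\int(v-v_r)\psi\|_{\exp^\gamma}\le r^{-d}\int|\psi|$ if $c$ is small, and the other hypotheses on $v$ and $v_r$ are immediate. Choose an admissible $\xi$ that equals a small constant on $[0,L]^d$. Then $X=cL^{-d}S$, and one of the two examples gives $\cD(X,\cN_\Lambda)\ge cL^{-d}(\log L)^{\max\{1,1/\gamma\}}$ with $\Lambda=cL^{-d}\Id$.
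\end{proof}

\appendix

\section{Proofs of the Auxiliary Results}\label{A:aux}

\begin{proof}[Proof of Lemma~\ref{L:var}]
We first show that
\begin{equation}\label{L2}
\sum_{P\in\cQ_k}\E|S_P|^2\le C(\sigma^2+2^{-k/2}n).
\end{equation}
By \eqref{basic}, $\E|\sum_{P\in\cQ_k}S_P|^2\le2N\sigma^2+C2^{-kd}n$. It remains to bound the cross terms $\E[S_P\cdot S_{P'}]$, $P\ne P'$, which vanish unless $P'\in\mathsf N_1(P)$.

Only interacting pairs of subcubes of $P$ and $P'$ contribute. We group these pairs by their member of higher level $j$, breaking ties in favor of $P$. That member touches the boundary of $P$ or of $P'$, so there are at most $C2^{(k-j)(d-1)}$ choices for it. By \eqref{basic}, the sum of its partners has $L^2$-norm at most $C2^{jd/2}$. Hence
\[
|\E[S_P\cdot S_{P'}]|\le C\sum_{j\le k}2^{(k-j)(d-1)+jd/2}\le C2^{kd}2^{-k/2},
\]
and \eqref{L2} follows.

For $Q\in\cQ_m$ let $k:=\lfloor m/2\rfloor$ and
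\[
w_Q:=2^{-m/6}|Q|+\sum_{Q'\in\mathsf N_2(Q)}\ \sum_{P\in\cQ_k,\,P\subset Q'}\E|S_P|^2 .
\]
The bounds on $w_Q$ follow from \eqref{basic} and \eqref{L2}. For $Q'\in\mathsf N_2(Q)$, the levels above $k$ contribute $\preceq|Q|^{1/4}$ to $S_{Q'}$, by \eqref{basic}. The rest of $S_{Q'}$ is the sum of the $S_P$ with $P\in\cQ_k$, $P\subset Q'$. We apply \eqref{Ros} to it with $p\ge3$. The variance term is at most $w_Q^{1/2}$. The other term is at most $Cp^C2^{(m-k)d/3}2^{kd/2}\le Cp^C|Q|^{5/12}\le Cp^Cw_Q^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:exp}]
{\bf Proof of a).} For $Q\in J$, the centered variable $X_Q$ is independent of $(W,x-A_Q-Z_Q)$. By \eqref{tele}, the left-hand side of \eqref{exp} is therefore the expectation of $W$ times
\begin{align*}
&\sum_QX^J_{<Q}\big[F(x-A_Q)-F(x-A_Q-V_Q)\big]\\
&\qquad+\sum_QX_Q^J\big[F(x-A_Q)-F(x-A_Q-Z_Q)\big].
\end{align*}
Taylor expansion at $x-A_Q$ produces $\sum_QD_Q^J\nabla F(x-A_Q)$ and the remainders containing $1-\theta$. A second use of \eqref{tele}, now with $\xi_Q=D_Q^J$ and $f=\nabla F$, gives
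\[
\sum_QD_Q^J\nabla F(x-A_Q)=T^J\nabla F(x)-\sum_Q\int_0^1D^J_{<Q}\nabla^2F(x-A_Q-\theta V_Q)V_Q\,d\theta .
\]

{\bf Proof of b).} The formula for $\E T^J$ is part a) with $W=1$, $\Theta=0$, and $F$ linear. The bounds on $D_Q^J$ and $D_Q$ follow from \eqref{basic} and Lemma~\ref{L:var}. Since $D_P^J$ is local at $P$, we may apply \eqref{MZ} with $r=3/2$. It shows that level $k$ contributes $\preceq(2^{-kd}|Q|\,2^{3kd/4})^{2/3}=2^{-kd/6}|Q|^{2/3}$ to $D^J_{<Q}-\E D^J_{<Q}$. Summing over $k$ gives the second bound, and the third is proved in the same way.

Finally, $D_{<Q}=\sum_{P\subsetneq Q}X_P\otimes(Z_P+A_P-A_Q-V_Q)$. The bracket consists of the terms of $Z_Q-V_Q$ that interact with $P$. Hence $\E D_{<Q}=\E[X_{<Q}\otimes(Z_Q-V_Q)]$, which is at most $Cw_Q$ by Lemma~\ref{L:var}. As $|Q|^{2/3}\le w_Q$, we obtain $D_{<Q}\preceq w_Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:smooth}]
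{\bf Step 1: Integration by parts in distant summands.}
Let $m_0\ge0$ be minimal with $2^{m_0d/2}\ge\rho/\eta$. Let $J$ consist of the cubes in $\cQ'$ of level at most $m_0$ whose ancestor of level $m_1$ has index distance at least $6$ from $Q_1$. With $C$ independent of $\eta$,
\begin{equation}\label{notJ}
\sum_{Q\in\cQ'\setminus J}|Q|^{1/2}\le C\big(2^{-m_0d/2}n+2^{m_1d}\big)\le C\eta\sigma^2 .
\end{equation}
For $Q\in J$ we have $D_Q^J=D_Q$. By Lemma~\ref{L:exp}b, the matrix $\Gamma:=\E T^J$ thus satisfies $|\Gamma-\Var S'|\le C\eta\sigma^2$. We fix $\eta$ such that this is at most $\sigma^2/4$ and $\eta\sigma^2\le n$. For $C_2$ large, \eqref{top} then gives $|\Gamma^{-1}|\le2\sigma^{-2}$.

For the same reason, $u_Q:=|\E D^J_{<Q}|$ is at most $Cw_Q+C\sum_{P\subsetneq Q,\,P\notin J}|P|^{1/2}$. With \eqref{notJ}, this gives
\begin{equation}\label{weights}
u_Q\le C|Q|,\qquad\sum_{Q\in\cQ_m}u_Q\le C\mathsf w_m .
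\end{equation}
By \eqref{basic} and Lemma~\ref{L:exp}b, we also have
\begin{equation}\label{SJ}
S'-S^J\preceq\sigma,\qquad T^J-\Gamma\preceq n^{2/3}\le\sigma^2(\eps_0/\sigma)^{2/3}.
\end{equation}

Let $q:=2N+2$ and $\bar A_Q:=\sum_{P\in\cQ',\,P\supset Q}|V_P|$, and put
\[
\beta_Q:=\big(|D^J_{<Q}|+|X^J_{<Q}||V_Q|\big)|V_Q|,\qquad\beta_Q':=|X_Q^J||Z_Q|^2 .
\]
In case (T) let $\Xi:=\sum_Q(\beta_Q+\beta'_Q)$. In case (E) let
\[
\Xi:=\sum_Q\big(\beta_Q+\beta'_Q(1+|Z_Q|/\eps_0)^q\big)(1+\bar A_Q/\eps_0)^q .
\]
Every nonzero term of $S^J$, $T^J$, and $\Xi$ is local at a cube of level $m_1$ at index distance at least $6$ from $Q_1$. So these three variables are independent of $W$.

Let $F$ be $t$-regular with majorant $h$. Put $H:=(k_t*h)(S'+\Theta)$ in case (E), and $H:=1$ in case (T). By the second bound in \eqref{kernel}, $\sum_Q|\mathcal R_Q(\theta)|\le Ct^{-2}\Xi H$. Solving \eqref{exp} for $\Gamma\,\E[W\nabla F]$, we find
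\begin{equation}\label{IBP}
t\big|\E[W\nabla F(S'+\Theta)]\big|\le C\sigma^{-2}\,\E\Big[|W|H\Big(t|S^J|+|T^J-\Gamma|+\frac\Xi t\Big)\Big].
\end{equation}
Note also that $(\eps_0/\sigma)^{1/3}\le\omega(t)$ by Young's inequality.

\smallskip\noindent{\bf Step 2: Case (T).}
Here \eqref{anti} is trivial. We have $\E|S^J|\le C\sigma$ by \eqref{SJ}, and $\E\Xi\le C\sum_Q(u_Q+w_Q)\le C\sigma^2\eps_0$ by H\"older's inequality. Thus \eqref{gain} follows from \eqref{IBP}, \eqref{SJ}, and independence, with $C_1=1$. From now on we consider case (E).

\smallskip\noindent{\bf Step 3: Moments of $\Xi$.}
Let $p:=q+\log(\sigma/\eps_0)$. Then $p\le C(M+1)$, so $p^{1/\gamma}\le C\eps_0$. Also, any fixed power of $p$ is dominated by any positive power of $\sigma/\eps_0$. We claim that
\begin{equation}\label{Xi}
\|\Xi\|_p\le C\sigma^2\eps_0 .
\end{equation}
For $Q\in J$ we have $w_Q\le C|Q|\le C\eps_0^2$, and hence $Z_Q\preceq\eps_0$. With $\tilde u_Q:=|Q|^{2/3}+1_J(Q)w_Q$, Lemma~\ref{L:exp}b gives
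\[
\beta_Q+\beta_Q'(1+|Z_Q|/\eps_0)^q\le u_Q|V_Q|+\tilde u_Q\xi_Q,
\]
where $\xi_Q\ge0$ is local at $Q$ and $\xi_Q\preceq1$. The weights $\tilde u$ satisfy \eqref{weights} as well, and $\tilde u_Q\le C\sigma^2(\eps_0/\sigma)^{2/3}$.

Fix $m\le m_1$ and one of the weights $\mu\in\{u,\tilde u\}$. Write
\[
\langle f\rangle_r:=\Big(\mathsf w_m^{-1}\sum_{Q\in\cQ_m}\mu_Q|f_Q|^r\Big)^{1/r}.
\]
For $m\le k\le m_1$, let $V^{(k)}_Q$ be $V_P$ for the ancestor $P$ of $Q$ of level $k$. Each such $P$ carries total weight at most $C2^{kd}$, and $\mathsf w_m\ge\sigma^2$. For $r\in\{2,2q\}$, we apply \eqref{SW} to $|V_P|^r$ with $\alpha=\gamma/r$ and get
\begin{equation}\label{Vk}
\big\|\langle V^{(k)}\rangle_r\big\|_{rp}\le C\big(1+p^{1/\gamma}(2^{kd}/\sigma^2)^{1/r}\big).
\end{equation}
Since $2^{m_1d}\le\sigma^2$, summing over $k$ gives $\|\langle\bar A\rangle_{2q}\|_{2qp}\le C(M+1+p^{1/\gamma})\le C\eps_0$. Consequently $\|\langle(1+\bar A/\eps_0)^q\rangle_2\|_{2p}\le C$. For $\mu=\tilde u$, \eqref{SW} with a small $\alpha$ also gives
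\[
\|\langle\xi\rangle_2\|_{2p}\le C\big(1+p^C(\eps_0/\sigma)^{1/3}\big)\le C .
\]
We now use the Cauchy--Schwarz inequality, first in $Q$ and then in probability, together with \eqref{Vk} for $k=m$ and $r=2$. This yields
\begin{align*}
\|\Xi\|_p&\le C\sum_{m\le m_1}\mathsf w_m\big(1+p^{1/\gamma}2^{md/2}/\sigma\big)\\
&\le C\big(\sigma^2(M+1)+n+\sigma^2p^{1/\gamma}+np^{1/\gamma}\sigma^{-1/(3d)}\big).
\end{align*}
As $p^{1/\gamma}\sigma^{-1/(3d)}\le C$ and $n=\rho\sigma^2$, this is \eqref{Xi}.

\smallskip\noindent{\bf Step 4: Moments of $S^J$.}
Apply \eqref{exp} with $W=1$, $\Theta=0$, and $F(x)=|x|^{q-2}x_i$. We have
\[
|\nabla^2F(x+z)|\le C(\sigma+|x|)^{q-3}(1+|z|/\eps_0)^q,
\]
so the remainder is at most $C\,\E[\Xi(\sigma+|S'|)^{q-3}]$. By \eqref{SJ} and \eqref{Xi}, $\|T^J\|_q\le C\sigma^2$ and $\|\Xi\|_q\le C\sigma^3$. Summing over $i$ and using H\"older's inequality, we see that $\nu:=\|S'\|_q$ satisfies
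\[
\nu^q\le C\big(\sigma\nu^{q-1}+\sigma^2\nu^{q-2}+\sigma^3(\sigma+\nu)^{q-3}\big).
\]
Hence $\nu\le C\sigma$, and by \eqref{SJ} also $\|S^J\|_q\le C\sigma$.

\smallskip\noindent{\bf Step 5: Absorption.}
Let
\[
b:=\E|W|+\sup_{h\in\cH}\E\big[|W|\,(g_\eps*h)(S'+\Theta)\big],
\]
which is finite by \eqref{kernel}. For $t\ge\eps$ we have $k_t*h\le Cg_\eps*(g_{\sqrt{t^2-\eps^2}}*k_t*h)$, and the function in parentheses lies in $C\cH$. Therefore $\E[|W|H]\le Cb$. So far, no constant depends on $C_1$.

Let $Y\ge0$ be independent of $W$, and let $r\ge2$. We split according to whether $Y\le\lambda$ or $Y>\lambda$, where $\lambda:=(\sigma/t)^{N/(r-1)}\|Y\|_r$. Using $H\le C(\sigma/t)^N$, we obtain
\[
\E[|W|HY]\le Cb\lambda+C(\sigma/t)^N\lambda^{1-r}\|Y\|_r^r\,\E|W|\le Cb\,(\sigma/t)^{N/(r-1)}\|Y\|_r .
\]
The prefactor $(\sigma/t)^{N/(r-1)}$ is at most $C(\sigma/t)^{1/2}$ for $r=q$, and at most $C$ for $r=p$. In \eqref{IBP} we use $r=q$ for $|S^J|$ and $r=p$ for the other two terms. By Steps 3 and 4 and \eqref{SJ},
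\begin{equation}\label{pre}
t\big|\E[W\nabla F(S'+\Theta)]\big|\le Cb\Big((t/\sigma)^{1/2}+p^C(\eps_0/\sigma)^{2/3}+\frac{\eps_0}t\Big)\le Cb\,\omega(t).
\end{equation}
The same bound holds with $|W|$ in place of $W$.

Let $t_1:=\sigma/C_1$, and take $C_2\ge C_1^2$, so that $\eps\le t_1$. For $h\in\cH$,
\[
g_\eps*h=g_{t_1}*h-\int_\eps^{t_1}t\,\Delta(g_t*h)\,dt ,
\]
and the functions $ct\,\partial_i(g_t*h)$ are $t$-regular. Hence \eqref{kernel} and \eqref{pre} give
\[
b\le CC_1^N\,\E|W|+Cb\int_\eps^{t_1}\omega(t)\frac{dt}t\le CC_1^N\,\E|W|+CC_1^{-1/2}b .
\]
We fix $C_1$ so large that the last term can be absorbed. Then $b\le C\,\E|W|$, which proves \eqref{anti} and, by \eqref{pre}, also \eqref{gain}.
\end{proof}

\section{Moment Inequalities for Independent Random Variables}\label{A:ineq}

Let $\xi_i$ be finitely many independent real random variables; vectors and matrices are treated componentwise. If the $\xi_i$ are centered, the Marcinkiewicz--Zygmund and Minkowski inequalities give
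\begin{equation}\label{MZ}
\Big\|\sum_i\xi_i\Big\|_p\le Cp\Big(\sum_i\|\xi_i\|_p^r\Big)^{1/r}\qquad\text{for }1\le r\le\min\{p,2\}.
\end{equation}
For centered $\xi_i$ and $p\ge2$, Rosenthal's inequality (see \cite{JSZ} for the constant) states that
\begin{equation}\label{Ros}
\Big\|\sum_i\xi_i\Big\|_p\le Cp\Big(\sum_i\|\xi_i\|_2^2\Big)^{1/2}+Cp\Big(\sum_i\|\xi_i\|_p^p\Big)^{1/p}.
\end{equation}

Finally, let $0<\alpha\le1$, $\|\xi_i\|_{\exp^\alpha}\le1$, and $\mu_i\ge0$. By \cite[Theorem 3.1]{KC}, for all $s\ge0$,
\[
\mathbb P\Big[\Big|\sum_i\mu_i(|\xi_i|-\E|\xi_i|)\Big|>C(\alpha)\Big(\Big(s\sum_i\mu_i^2\Big)^{1/2}+s^{1/\alpha}\max_i\mu_i\Big)\Big]\le2e^{-s}.
\]
We integrate this bound and use $(p\sum_i\mu_i^2)^{1/2}\le\sum_i\mu_i+p\max_i\mu_i$. This gives, for all $p\ge1$,
\begin{equation}\label{SW}
\Big\|\sum_i\mu_i|\xi_i|\Big\|_p\le C(\alpha)\Big(\sum_i\mu_i+p^{1/\alpha}\max_i\mu_i\Big).
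\end{equation}

\end{document}
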